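\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\title{The Optimal Welfare Guarantee for Fair Online Allocation\\ between Two Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Divisible items arrive one at a time, and each must be split on arrival between two agents with normalized additive valuations. Each agent has to end up with at least half of her total value. Gkatzelis, Psomas and Tan showed that $91.6\%$ of the optimal social welfare can be guaranteed under this constraint, and that more than $93.3\%$ cannot. We close this gap. The best possible guarantee is a constant $\alpha^*\approx 0.93261$, given by an explicit equation. A deterministic algorithm attains it, and no algorithm exceeds it, even with randomization and knowledge of the number of items. For every $\varepsilon>0$ we also give an exactly fair algorithm with guarantee $\alpha^*-\varepsilon$ that runs in time polynomial in $1/\varepsilon$ per item.
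\end{abstract}

\section{Introduction}

We study how much efficiency must be given up when resources have to be divided both fairly and online. In each of $T$ rounds a divisible item arrives, two agents report their values for it, and the item is split between them once and for all. The only advance information is that each agent's values sum to $1$. The final allocation must satisfy \emph{fair-share}: each agent must have utility at least $1/2$. Subject to this, we want the sum of the utilities to be as large a fraction as possible of its unconstrained optimum.

This model is due to Gkatzelis, Psomas and Tan~\cite{GPT}. Their main theorem gives a fair-share algorithm with approximation $0.916$, and they prove that no fair-share algorithm does better than $0.933$. To our knowledge these are the best bounds known. For comparison, the optimal guarantee when all values are known in advance is $(2+\sqrt3)/4\approx0.93301$~\cite{CKKK}. The question left open is therefore how much is lost, beyond the offline cost of fairness, by not knowing the future.

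\subsection{Our results and techniques}

We answer this question exactly. For $d\in[1/2,5/8]$ and $\gamma>0$, let
\begin{equation}\label{eq:Psi}
\Psi(d,\gamma)=2d(1-d)+d^2\ln\frac{d^4}{2d-1}+(1-d)^2\ln\frac{2d-1}{\gamma},
\end{equation}
extended continuously to $d=1/2$. Define $\gamma^*$ and $\alpha^*$ by
\begin{equation}\label{eq:const}
\max_{1/2\le d\le 5/8}\Psi(d,\gamma^*)=\frac{1+\gamma^*}{2},
\qquad
\alpha^*=\frac1{1+\gamma^*}\approx 0.93261 .
\end{equation}
Our main result is an online fair-share algorithm with approximation $\alpha^*$ (Theorem~\ref{thm:main}). We then prove that no fair-share algorithm does better (Theorem~\ref{thm:upper}). So not knowing the future has a cost, but the cost is only about $0.04\%$ of the optimal welfare.

The algorithm keeps five numbers in memory and maintains a family of linear inequalities in them, which we call \emph{threats}. A threat corresponds to a finite tree of possible futures. It is easy to show that a state satisfying all threats can be kept that way. The difficulty is to show that the initial state satisfies them, and we do this in two steps. First, an uncrossing argument reduces arbitrary trees to trees in which the same agent has the higher value for every item except the last. Second, we bound all such trees with an explicit potential. The impossibility result follows the path along which this potential is tight.

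There are infinitely many threats, and we do not have a closed form for the allocation that the algorithm makes in a round. We therefore end with an efficient version. It satisfies fair-share exactly, has approximation $\alpha^*-\varepsilon$, and takes time polynomial in $1/\varepsilon$ (Theorem~\ref{thm:efficient}).

\section{Related Work}

The closest work is~\cite{GPT}. We use two of its ideas. One is \emph{doomsday compatibility}: an algorithm must always be ready for all remaining value to arrive in a single item. The other is to prove impossibility using instances with a common prefix. In fact, balancing the cases in the two-instance argument of~\cite{GPT} slightly differently gives a bound of about $0.93262$. Nearly all of the gap was thus on the algorithmic side.

Caragiannis et al.~\cite{CKKK} proved that the offline price of fairness for two agents is $8-4\sqrt3$, the reciprocal of the constant quoted above. Bogomolnaia, Moulin and Sandomirskiy~\cite{BMS} divide a random object subject to fair-share in expectation. For two agents, their top-heavy rule obtains a $\sqrt2-1/2\approx0.914$ fraction of the optimal welfare. Online allocation of divisible items with known totals has also been studied for the Nash and $p$-mean welfare objectives~\cite{BGGJ,BKM,HLSW}, where fairness is part of the objective. For indivisible items, see~\cite{BKPPZ} on fairness versus efficiency and~\cite{NPT,CT} on the value of knowing the totals.

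Threats apply Blackwell's idea~\cite{Bla} of testing a vector of requirements against weighted sums. Our trees alternate between splitting the weights and changing the position, much like the bi-martingales of Aumann and Hart~\cite{AH}. Our proofs do not rely on results from these papers.

\section{Preliminaries}\label{sec:prelim}

An \emph{item} is a pair $(v,w)\ge0$ of values for agents 1 and 2. An instance is a finite sequence of items with sum $(1,1)$. When an item arrives, the algorithm gives a fraction $x$ to agent 1 and $1-x$ to agent 2, adding $xv$ and $(1-x)w$ to their utilities $u_1$ and $u_2$. Leaving part of an item unallocated never helps, and for complete allocations between two agents fair-share is the same as envy-freeness. The optimal welfare is
\[
OPT=\sum\max(v,w)=1+\tfrac12\sum|v-w| .
\]
An algorithm is an \emph{$\alpha$-approximation} if $u_1+u_2\ge\alpha\cdot OPT$ on every instance.

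Given a target $\alpha\in(0,1]$, put $\gamma=1/\alpha-1$ and $h=(1+\gamma)/2\ge1/2$. We describe the division of an item by $\eta=(x-1/2)/\alpha\in[-h,h]$. The \emph{state} consists of the \emph{position} $y=(a,b)$, which lists the agents' values for the items still to come, and the three numbers
\[
A=\sum\eta v,\qquad B=-\sum\eta w,\qquad E=\tfrac12\sum|v-w|-\gamma,
\]
where the sums run over the items seen so far. Initially $y=(1,1)$ and $(A,B,E)=(0,0,-\gamma)$. At the end, $u_1=1/2+\alpha A$, $u_2=1/2+\alpha B$ and $\alpha\cdot OPT=1+\alpha E$. So the outcome is fair-share and $\alpha$-approximate exactly when the final state satisfies
\begin{equation}\label{eq:goal}
A\ge0,\qquad B\ge0,\qquad A+B\ge E .
\end{equation}

A position is \emph{interior} if $a,b>0$. We often write
\[
z=b-a,\qquad W=\gamma+A+B .
\]
For $\sigma\in[0,1]$, an item $t(1,1-\sigma)$ changes $(a,z)$ to $(a-t,z+\sigma t)$. We call this a \emph{$\sigma$-move}. It leaves both $z+\sigma a$ and $W-\sigma A$ unchanged, however the item is divided.

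The following facts about the constant are proved in Appendix~\ref{app:const}.

\begin{lemma}\label{lem:const}
Equation~\eqref{eq:const} has a unique solution $\gamma^*>0$, and $0.93260<\alpha^*<0.93262$. Let $d$ attain the maximum in~\eqref{eq:const}, and let $L=\ln(d^4/\gamma^*)$. Then $L>0$ and
\begin{equation}\label{eq:system}
\gamma^*e^{dL}=2d-1,\qquad d(1-d)(2+L)=\frac{1+\gamma^*}2 .
\end{equation}
\end{lemma}

\section{An Optimal Adaptive Algorithm}

\begin{theorem}\label{thm:main}
There is a deterministic online algorithm for two agents that satisfies fair-share and is an $\alpha^*$-approximation to the optimal social welfare. It does not need to know the number of items.
\end{theorem}

Until the proof of Theorem~\ref{thm:main} is complete, we fix $\alpha=\alpha^*$ and $\gamma=\gamma^*$. The theorem follows from Lemmas~\ref{lem:step}--\ref{lem:potential}.

\subsection{Threats and the algorithm}

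A \emph{weight} is a triple $\mu=(p,q,m)$ with $p,q>0$ and $0\le m\le\min(p,q)$. The \emph{score} of a state under $\mu$ is
\[
pA+qB-mE=(p-m)A+(q-m)B+m(A+B-E).
\]
By continuity, \eqref{eq:goal} holds if and only if all scores are non-negative. An item changes the score by
\begin{equation}\label{eq:change}
\eta(pv-qw)-\tfrac m2|v-w| .
\end{equation}

\begin{definition}[Threats]
The \emph{threats} at positions $y\in\mathbb R^2_{\ge0}$ are the pairs $(\mu,c)$, consisting of a weight and a real threshold, that are obtained by finitely many uses of these rules.
\begin{itemize}
\item \emph{Stop:} $\bigl(\mu,\ \frac m2(a+b)-h(pa+qb)\bigr)$ is a threat at $(a,b)$.
\item \emph{Prefix:} if $(\mu,c)$ is a threat at $y'$ and $t>0$, then $\bigl(\mu,\ c+\frac m2t|p-q|\bigr)$ is a threat at $y'+t(q,p)$.
\item \emph{Add:} the sum of two threats at $y$ is a threat at $y$.
\end{itemize}
A state \emph{passes} $(\mu,c)$ if its score under $\mu$ is at least $c$. It is \emph{safe} if it passes every threat at its position.
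\end{definition}

Stop corresponds to ending the instance with the items $(a,0)$ and $(0,b)$. Prefix corresponds to an item whose division does not affect the score. Add lets the adversary keep several futures open.

If $(\mu,c)$ is a threat at $y$ and $\lambda>0$, then $(\lambda\mu,\lambda c)$ is a threat at $y$ and $(\mu,\lambda c)$ is a threat at $\lambda y$. Both facts follow by rescaling the whole construction, and we use them freely.

\medskip
\noindent\textbf{The algorithm.} In each round, choose the smallest $\eta\in[-h,h]$ that makes the next state safe.

\begin{lemma}\label{lem:step}
If a state at $y$ is safe and $(v,w)\le y$, then the choices of $\eta\in[-h,h]$ that make the next state safe form a non-empty closed interval.
\end{lemma}

\begin{proof}
First, if $(\mu,c)$ is a threat at $y'$ and $u\ge0$, then $(\mu,c+(m/2-hp)u)$ is a threat at $y'+(u,0)$. To see this, shift every position in its construction by $(u,0)$.

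For a threat $\theta=(\mu,c)$ at $y-(v,w)$, let $I_\theta$ be the set of $\eta\in[-h,h]$ for which the next state passes $\theta$. By~\eqref{eq:change} this is a closed interval. Suppose $pv\ge qw$, and put $v'=qw/p\le v$. Prefix $\theta$ by $(v',w)$, if this vector is non-zero, and then shift by $(v-v',0)$. The result is a threat at $y$ with threshold
\[
c+\tfrac m2|v'-w|+(\tfrac m2-hp)(v-v')\ \ge\ c+\tfrac m2|v-w|-h(pv-qw).
\]
The current state passes it, so $h\in I_\theta$. Symmetrically, $-h\in I_\theta$ if $pv\le qw$. In particular $I_\theta=[-h,h]$ if $pv=qw$.

Suppose two of these intervals are disjoint. Then $pv-qw$ is positive for one of the two threats and negative for the other, and some $\eta\in[-h,h]$ fails both. That $\eta$ also fails a positive combination of the two with $pv=qw$, which is impossible. So the compact intervals $I_\theta$ intersect pairwise, and hence have a common point.
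\end{proof}

At position $(0,0)$ the Stop threats have threshold $0$, so a safe final state satisfies~\eqref{eq:goal}. It remains to prove that the initial state is safe.

\subsection{Reduction to one-sided threats}

One threat \emph{dominates} another at the same position if it has the same weight and at least as large a threshold. Put
\[
k(y,\mu)=qb-pa .
\]
We call a use of Prefix an \emph{edge}. The value of $k$ is the same at both ends of an edge. The edge is \emph{rising} if $k>0$ and \emph{falling} if $k<0$. When the item of a rising edge is consumed, the ratio $b/a$ increases.

A \emph{doomsday threat} at an interior position $y$ is a pair $(\mu,\frac m2|a-b|)$ with $k(y,\mu)=0$. It arises by applying Prefix to Stop at $(0,0)$.

A \emph{rising threat} is one built from doomsday threats and Stop threats at positions with $a=0$, using only Add and rising edges. \emph{Falling threats} are defined symmetrically, with $b=0$ and falling edges. The \emph{height} of such a threat is the largest number of edges on a root-to-leaf path of its construction, where doomsday threats count as leaves. It is \emph{simple} if it is a doomsday threat or its last step is an edge. At an interior position, every rising or falling threat is a sum of simple ones. At any other position, every threat is a Stop threat. A \emph{monotone sum} is a sum of rising and falling threats at one position.

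\begin{lemma}\label{lem:uncross}
Every threat is dominated by a monotone sum.
\end{lemma}

\begin{proof}
We use induction on the construction. The Add rule is immediate, and so is Stop at a non-interior position. For Stop at an interior $y$, take the largest $t$ with $y'=y-t(q,p)\ge0$, and apply Prefix to Stop at $y'$. This gives a rising, falling or doomsday threat. Its threshold exceeds that of Stop at $y$ by $t(2hpq-m\min(p,q))\ge0$.

It remains to consider Prefix applied to a monotone sum $(\mu,c)$ at $y'$, producing a threat at $y$. Suppose $k=0$, so that $y'=\lambda y$ with $0\le\lambda<1$. If $\lambda=0$, the result is a doomsday threat. Otherwise it equals
\[
\lambda\,(\mu,c/\lambda)+(1-\lambda)\bigl(\mu,\tfrac m2|a-b|\bigr),
\]
which is a monotone sum at $y$. By symmetry we may now assume $k>0$. If $y'$ is not interior, its first coordinate is $0$ and the result is a rising threat. The following claim handles interior $y'$.

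Fix $y=(a,b)$ and $v,w>0$ with $bv>aw$. Let $y_\tau=y-\tau(v,w)$ and $\bar\tau=a/v$. Then $y_\tau$ is interior for $0\le\tau<\bar\tau$, and $y_{\bar\tau}=(0,\bar b)$ with $\bar b>0$. Call a threat \emph{balanced} if $pv=qw$. The \emph{lift} of a balanced threat $(\mu,c)$ at $y_\tau$ is the threat $(\mu,c+\frac m2\tau|v-w|)$ at $y$.

\begin{claim}
For $0\le\tau<\bar\tau$, the lift of a balanced monotone sum at $y_\tau$ is a monotone sum at $y$.
\end{claim}

To prove the claim, write the sum in terms of simple threats. Let $H$ be the largest height of a rising summand plus the largest height of a falling summand, where an empty maximum is $0$. We use induction on $H$, for all $\tau$ at once. The case $\tau=0$ is trivial.

The numbers $\delta_i=p_iv-q_iw$ of the summands $\theta_i$ add up to zero. So the sum splits into balanced pieces: the summands with $\delta_i=0$, and the pairs
\[
\frac{\delta_j\theta_i+|\delta_i|\theta_j}{\sum_{l:\delta_l>0}\delta_l}\qquad(\delta_i<0<\delta_j).
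\]
We treat each piece separately. A summand with $\delta_i\le0$ has $k(y_\tau,\mu_i)>0$, so it is a rising threat that ends with an edge. If a whole piece is a rising threat, then so is its lift. This covers $H=0$. The only remaining pieces have the form $\theta_1+\theta_2$, where $\theta_1$ ends with a rising edge and $\theta_2$ ends with a falling edge.

For $i=1,2$, let $\theta_i$ be obtained by Prefix from $(\mu_i,c_i')$ at $y_i'$. The vectors $y_i'$ and $(q_i,p_i)$ are linearly independent, since $k(y_i',\mu_i)\ne0$. Hence
\[
y_\xi=\lambda_i(\xi)\,y_i'+t_i(\xi)\,(q_i,p_i)
\]
for affine functions $\lambda_i$ and $t_i$, which are positive at $\xi=\tau$. Let $J\subseteq[0,\bar\tau]$ be the closed interval on which all four functions are non-negative. Both $y_2'$ and $(q_2,p_2)$ have a positive first coordinate, so $\bar\tau\notin J$. For $\xi\in J$, define
\[
\theta_i(\xi)=\Bigl(\mu_i,\ \lambda_i(\xi)c_i'+\tfrac{m_i}2\,t_i(\xi)\,|p_i-q_i|\Bigr).
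\]
By scaling and Prefix, this is a threat at $y_\xi$. It is rising for $i=1$ and falling for $i=2$, and its height is at most that of $\theta_i$. If $t_i(\xi)=0$, its last edge disappears. If $\lambda_i(\xi)=0$, it is a doomsday threat. In both cases the height strictly decreases.

The threat $\theta_1(\xi)+\theta_2(\xi)$ is balanced, and its lift is an affine function of $\xi$. So the lift at $\tau$ is a convex combination of the lifts at the two endpoints of $J$. At each endpoint either $\xi=0$, or one of the four functions vanishes and the induction hypothesis applies. This proves the claim and the lemma.
\end{proof}

Call a rising threat \emph{one-sided} if all its edges have $p\le q$. Doomsday threats again count as leaves. Every edge of a one-sided threat is a $\sigma$-move, with $\sigma=1-p/q$.

\begin{lemma}\label{lem:onesided}
Every rising threat at a position with $b\ge a$ is dominated by a one-sided threat.
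\end{lemma}

\begin{proof}
All positions in the construction have $b\ge a$. By induction, it suffices to treat a rising edge with $p>q$, applied to a one-sided threat $(\mu,c')$ at $y'=(a',b')$. Let $y=y'+t(q,p)$, $z'=b'-a'$ and $k=k(y,\mu)>0$. Then $b/a>p/q>1$, and the resulting threshold is $c=c'+\frac m2(z-z')$.

There is a one-sided threat $(\mu_1,c_1)$ at $y'$ such that
\[
p_1\le q_1,\qquad k(y',\mu_1)=k,\qquad 0\le m-m_1\le q-q_1,\qquad c'=c_1+\tfrac12(m-m_1)z' .
\]
If $y'$ is interior, take the sum of those simple summands of $(\mu,c')$ that are not doomsday threats. There is at least one, because $k>0$. If $a'=0$, take Stop with $\mu_1=(q,q,m)$.

Since $p_1/q_1<b/a<b'/a'\le\infty$, we can write $y=\lambda y'+t_1(q_1,p_1)$ with $\lambda,t_1>0$. Then $\lambda z'-z=t_1(q_1-p_1)\ge0$. Also $\lambda k=k(y,\mu_1)=k+t(q_1p-p_1q)>k$, so $\lambda>1$. Scale $(\mu_1,c_1)$ to the position $\lambda y'$, apply Prefix, and divide the resulting threat by $\lambda$. This gives the one-sided threat
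\[
\Bigl(\mu_1/\lambda,\ c_1+\tfrac{m_1}2(z'-z/\lambda)\Bigr)\quad\text{at }y.
\]
The remainder $\mu_2=\mu-\mu_1/\lambda$ satisfies $k(y,\mu_2)=0$ and $q_2>0$, so $p_2\ge q_2$. Moreover
\[
0\le m_2=(m-m_1)+(1-1/\lambda)m_1\le(q-q_1)+(1-1/\lambda)q_1=q_2 .
\]
Thus $(\mu_2,m_2z/2)$ is a doomsday threat at $y$. The sum of these two threats is one-sided, has weight $\mu$, and has threshold $c+m_1(z'-z/\lambda)\ge c$.
\end{proof}

\subsection{A potential for one-sided threats}

We now assign to each position a set of pairs $(A,W)$ that are good enough against one-sided threats. This is the only place where the value of $\gamma^*$ matters. We write $x^+=\max(x,0)$.

\begin{lemma}\label{lem:potential}
For $a,z\ge0$ with $a+z\le1$ there are non-empty sets $K(a,z)\subseteq\mathbb R^2$ with the following properties, where $f_\sigma(a,z)=\min\{W-\sigma A:(A,W)\in K(a,z)\}$ and $\sigma\in[0,1]$.
\begin{enumerate}
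\item[(i)] $K(1,0)=\{(0,\gamma)\}$.
\item[(ii)] If $a>0$, then $W+zA/a\ge\max(z,\gamma)$ for all $(A,W)\in K(a,z)$.
\item[(iii)] $f_\sigma(0,z)\ge\gamma+(1-\sigma)(z-\gamma)^+-hz$.
\item[(iv)] A $\sigma$-move does not increase $f_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z(a)=(a+\gamma)^3/(2a+\gamma)^2$. Region I consists of the positions with $z(1-a)\le\gamma$. Every other position has $z>\gamma$, and we put it in Region II if $z<Z(a)$ and in Region III if $z\ge Z(a)$. We have
\begin{equation}\label{eq:Z}
Z(a)-\gamma=\frac{a(a^2-a\gamma-\gamma^2)}{(2a+\gamma)^2},\qquad
Z'(a)=\frac{(a+\gamma)^2(2a-\gamma)}{(2a+\gamma)^3}.
\end{equation}
So $Z(a)>\gamma$ implies $a>3\gamma/2$, and $\max(\gamma,Z(a))$ is non-decreasing. Along a $\sigma$-move $a$ decreases and $z$ does not, so the regions are visited in increasing order.

Fix $\sigma$ and put $\ell=z+\sigma a$, which is constant along a $\sigma$-move. A dot denotes the derivative along the move, so $\dot a=-1$ and $\dot z=\sigma$. For $a>0$, the pair $P(s)=(as,\,z(1-s))$ satisfies
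\[
W+zA/a=z,\qquad W-\sigma A=z-s\ell .
\]

\paragraph{Region I.}
Let $\rho=z/(1-a)$, with $\rho=0$ at $(1,0)$. Put $g(\rho)=0$ for $\rho\le\gamma$, and $g(\rho)=(1-\sqrt{\gamma/\rho})^2$ otherwise. Let $K(a,z)$ consist of the single pair
\[
A=g(\rho)(1-a),\qquad W=\gamma+g(\rho)z .
\]
This gives (i). At $a=0$ the pair is $(0,\gamma)$, which gives (iii). For (ii), note that $W+zA/a=\gamma+g(\rho)z/a\ge\gamma$. If $\rho\le\gamma$, then $z\le\gamma$ and we are done. Otherwise put $u=1-\sqrt{\gamma/\rho}$. Then
\[
\gamma+\frac{g(\rho)z}a-z=\rho\Bigl((1-u)^2+\frac{u^2(1-a)}a-(1-a)\Bigr)=\frac{\rho(a-u)^2}a\ge0 .
\]
Along a $\sigma$-move, $D=z-\sigma(1-a)$ is constant, $f_\sigma=\gamma+g(\rho)D$, and $\rho=\sigma+D/(1-a)$ for $a<1$. So $\rho$ decreases if $D>0$ and increases if $D<0$. As $g$ is non-decreasing, $f_\sigma$ does not increase. On the curve $z(1-a)=\gamma$ with $a>0$ we have $u=a$, and the pair is $P(a(1-a))$.

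\paragraph{Region II.}
Here $a>0$. For $d\in[0,1]$, with $0\ln0=0$, define
\[
s_d(a,z)=d(1-d)+d^2\ln\frac{dz}\gamma+(1-d)^2\ln\frac{1-d}a ,
\]
and let $K(a,z)=\{P(\min_d s_d(a,z))\}$. Property (ii) holds since $z>\gamma$. By Cauchy--Schwarz,
\[
\ell\,\dot s_d=(z+\sigma a)\Bigl(\frac{d^2\sigma}z+\frac{(1-d)^2}a\Bigr)\ge\sigma=\dot z .
\]
So each function $z-s_d\ell$ is non-increasing along the move, and so is their maximum $f_\sigma$.

\paragraph{Region III.}
For real $\omega$, put $\ell_\omega=z+\omega a$ and
\[
A_\omega=\ell_\omega-\gamma-(1-h-\omega)a,\qquad W_\omega=(1-h-\omega)z+\omega\ell_\omega .
\]
Let $R=\sqrt{z(a+\gamma)}$. Expanding gives
\begin{align}
W_\omega-\sigma A_\omega&=\sigma\gamma+(1-h-\sigma)\ell+a(\omega-\sigma)^2,\label{eq:id1}\\
aW_\omega+zA_\omega-az&=\ell_\omega^2-R^2.\label{eq:id2}
\end{align}
For $a>0$, let $\omega_0=(R-z)/a$ and $K(a,z)=\{(A_\omega,W_\omega):\omega\ge\omega_0\}$. Then (ii) follows from~\eqref{eq:id2} and $z>\gamma$. For $a=0$ every $\omega$ gives the pair $(z-\gamma,(1-h)z)$. We let $K(0,z)$ consist of this pair, and (iii) holds with equality.

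For $a>0$, \eqref{eq:id1} gives
\[
f_\sigma=\sigma\gamma+(1-h-\sigma)\ell+(G^+)^2,\qquad
G=\sqrt a\,(\omega_0-\sigma)=\frac{R-\ell}{\sqrt a}.
\]
The term $G^+$ vanishes when $z\ge a+\gamma$, so $f_\sigma$ is continuous at the points of this region with $a=0$. Put $r=\sqrt{z/(a+\gamma)}$. The inequality $z\ge Z(a)$ is equivalent to $\omega_0\le r^2$. Wherever $G>0$ we have $0\le\sigma<\omega_0$, hence $R>z$ and $r<1$. Since $2\dot R=\sigma/r-r$, at such points
\[
2\sqrt a\,\dot G=\frac\sigma r-r+\omega_0-\sigma\le\frac{\omega_0}r-r\le0 .
\]
So $f_\sigma$ does not increase within Region III.

\paragraph{Crossing between regions.}
A move that reaches $a=0$ ends there, and by~\eqref{eq:Z} Region II stays away from $a=0$. So crossings occur only at points with $a>0$, where the formulas above are continuous. At a crossing, the formula of the earlier region gives a single pair $P(s)$. We must check that the formula of the later region gives $f_\sigma\le z-s\ell$.

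Consider first a crossing from I to II. Here $z=\gamma/(1-a)$ and $s=a(1-a)$. Using $\ln x\ge1-1/x$, for every $d$ we have
\[
s_d\ge d(1-d)+d^2-d(1-a)+(1-d)^2-(1-d)a=s+(1-d-a)^2\ge s ,
\]
as required.

Now consider a crossing into III, so that $\omega_0\le r^2$. If $\omega_0<0$, then $z>a+\gamma>Z(a)$, so the move comes from Region I and $s\le1/4$. Taking $\omega=0$ gives
\[
f_\sigma\le z-h\ell-\sigma(z-a-\gamma)\le z-s\ell .
\]
If $\omega_0\ge0$, then $r\le1$. By~\eqref{eq:id2}, the pair with $\omega=\omega_0$ has the form $P(\hat s)$. Using $R=r(a+\gamma)$ and $\omega_0=r(1-r)(a+\gamma)/a$, we get
\[
\hat s=\frac{A_{\omega_0}}a=h-\frac{(1-r)\omega_0}r\ge h-r(1-r).
\]
It therefore suffices to show that $s+r(1-r)\le h$. If the move comes from Region I, both terms are at most $1/4$, and $h\ge1/2$. If it comes from Region II, then $z=Z(a)>\gamma$. Hence $a>3\gamma/2$ and
\[
r=\frac{a+\gamma}{2a+\gamma}\in\Bigl(\frac12,\frac58\Bigr),\qquad
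\frac{rz}\gamma=\frac{r^4}{2r-1},\qquad
\frac{1-r}a=\frac{2r-1}\gamma .
\]
By~\eqref{eq:Psi} and~\eqref{eq:const},
\[
s+r(1-r)\le s_r(a,z)+r(1-r)=\Psi(r,\gamma^*)\le h. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:step}, we need to show that the initial state is safe, that is, $c\le m\gamma$ for every threat $(\mu,c)$ at $(1,1)$. By Lemma~\ref{lem:uncross} and the symmetry between the agents, it is enough to consider rising threats. By Lemma~\ref{lem:onesided}, it is enough to consider one-sided ones.

For a one-sided threat $(\mu,c)$ at a position with $a\le b\le1$, put $\Gamma=c+m(z/2-\gamma)$. We show by induction on the construction that, if $a>0$ or $p\le q$, then
\begin{equation}\label{eq:ind}
\Gamma\le q(W-\gamma)-(q-p)A\qquad\text{for all }(A,W)\in K(a,z).
\end{equation}
When $p\le q$, this says $\Gamma\le q(f_\sigma(a,z)-\gamma)$ with $\sigma=1-p/q$.

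If $a=0$, the threat is a Stop threat. Then $\Gamma=m(z-\gamma)-hqz$ and $m\le p=q(1-\sigma)$, so property (iii) gives~\eqref{eq:ind}. If $a>0$, then by linearity we may assume that the threat is simple. A doomsday threat has $\Gamma=m(z-\gamma)\le q(z-\gamma)^+$ and $p-q=qz/a$, so (ii) applies. Otherwise the last step is an edge with $p\le q$, applied to a threat at some $(a',z')$ that is reached from $(a,z)$ by a $\sigma$-move. The edge adds $m(z'-z)/2$ to the threshold, so $\Gamma$ is the same at both ends. Induction and (iv) give
\[
\Gamma\le q(f_\sigma(a',z')-\gamma)\le q(f_\sigma(a,z)-\gamma).
\]
This proves~\eqref{eq:ind}. At the initial position, (i) turns it into $c-m\gamma\le0$.
\end{proof}

\subsection{A matching impossibility result}

We now show that $\alpha^*$ cannot be improved. The adversary presents items that agent 1 values more than agent 2, with a slowly increasing ratio between the two values. It may end the instance after any one of them.

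\begin{theorem}\label{thm:upper}
No online fair-share algorithm is an $\alpha$-approximation for any $\alpha>\alpha^*$. This holds even if the algorithm knows the number of items, is randomized, and needs to meet both requirements only in expectation.
\end{theorem}

\begin{proof}
Replacing each allocation by its expectation makes the algorithm deterministic. Suppose it is fair-share and $\alpha$-approximate, and define $\gamma$, $h$ and the state from this $\alpha$. We show that $\gamma\ge\gamma^*$.

Take $d$ and $L$ from Lemma~\ref{lem:const}, and a positive integer $N$. For $0\le j\le N$, let
\[
\sigma_j=\frac{\gamma^*}{d^2}\,e^{jL/N},\qquad \ell_j=\sigma_0^d\,\sigma_j^{1-d}.
\]
Then $\ell_0=\sigma_0$, $\sigma_N=d^2$ and $\sigma_j/\ell_j=e^{jdL/N}$. Put
\[
a_0=1,\qquad a_j=\frac{\ell_j-\ell_{j-1}}{\sigma_j-\sigma_{j-1}}\quad(1\le j\le N),\qquad a_{N+1}=0 .
\]
By concavity of $\sigma\mapsto\sigma^{1-d}$, the $a_j$ are decreasing and $a_j\ge(1-d)\ell_j/\sigma_j$ for $1\le j\le N$.

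For $0\le j\le N$, item $j$ is $(a_j-a_{j+1})(1,1-\sigma_j)$. Use the subscript $j$ for the state after items $0,\dots,j-1$. By induction, $z+\sigma_ja=\ell_j$ both before and after item $j$. We consider the $N+1$ instances in which items $0,\dots,j-1$ are followed by the last item $(a_j,a_j+z_j)$, for $1\le j\le N+1$. Padding with worthless items gives them all the same length. Instance $j$ ends with $E=z_j-\gamma$.

For $1\le j\le N$, \eqref{eq:goal} requires some $\eta$ with $A_j+\eta a_j\ge0$ and $W_j-\eta z_j\ge z_j$. Hence
\begin{equation}\label{eq:doom}
D_j:=W_j-z_j+z_jA_j/a_j\ge0 .
\end{equation}
For $j=N+1$ the last item is $(0,\ell_N)$. So $B_{N+1}+h\ell_N\ge0$ and $A_{N+1}+B_{N+1}+h\ell_N\ge\ell_N-\gamma$. Combining these with coefficients $\sigma_N$ and $1-\sigma_N$ gives
\begin{equation}\label{eq:end}
\ell_N-W_{N+1}+\sigma_NA_{N+1}\le h\ell_N+\sigma_N(\ell_N-\gamma).
\end{equation}

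Let $U_j^-$ and $U_j^+$ be the values of $(z-W+\sigma_jA)/\ell_j$ just before and just after item $j$. Then $U_0^-=-\gamma/\sigma_0$, and \eqref{eq:end} says that $U_N^+\le h+d^2-\gamma e^{dL}$. By~\eqref{eq:doom}, for $1\le j\le N$,
\[
U_j^-=\frac{A_j}{a_j}-\frac{D_j}{\ell_j}\ \ge\ \frac{A_j}{a_j}-\frac{D_j}{\ell_{j-1}}=U_{j-1}^+ .
\]
Item $j$ leaves $W-\sigma_jA$ unchanged, so $U_j^+-U_j^-=(a_j-a_{j+1})\sigma_j/\ell_j$. Summing by parts,
\[
U_N^+-U_0^-\ \ge\ 1+\sum_{j=1}^Na_j\Bigl(\frac{\sigma_j}{\ell_j}-\frac{\sigma_{j-1}}{\ell_{j-1}}\Bigr)\ \ge\ 1+(1-d)N\bigl(1-e^{-dL/N}\bigr).
\]
Letting $N\to\infty$, we obtain
\[
1-d^2+d(1-d)L\ \le\ h+\gamma\bigl(1/\sigma_0-e^{dL}\bigr).
\]
By~\eqref{eq:system}, this is the inequality
\[
\frac{1+\gamma^*}2+(1-d)^2\ \le\ \frac{1+\gamma}2+(1-d)^2\frac{\gamma}{\gamma^*},
\]
which forces $\gamma\ge\gamma^*$.
\end{proof}

\section{Efficient Algorithms}\label{sec:efficient}

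Finally, we show that $\alpha^*$ can be approached efficiently with no loss in fairness. We count arithmetic operations on the values at unit cost.

\begin{theorem}\label{thm:efficient}
For every $\varepsilon\in(0,1)$ there is a deterministic online algorithm that satisfies fair-share, is an $(\alpha^*-\varepsilon)$-approximation, and uses $\mathrm{poly}(1/\varepsilon)$ time for preprocessing and per round.
\end{theorem}

Discretizing Theorem~\ref{thm:main} gives the following approximately fair algorithm; see Appendix~\ref{app:efficient}.

\begin{lemma}\label{lem:discrete}
For every integer $N\ge3$ there is a deterministic online algorithm with $u_1,u_2\ge1/2-25/N$ and $u_1+u_2\ge\alpha^*OPT-25/N$, which uses $\mathrm{poly}(N)$ time for preprocessing and per round.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:efficient}]
We first build up a small reserve of fairness. Let $\delta=\varepsilon/6$. Use the proportional rule $x=v/(v+w)$ until $\sum|v-w|$ reaches $\delta$, cutting an item into two proportional pieces if necessary and ignoring worthless items. This phase loses at most $\delta$ in welfare. In each of its rounds agent 1 receives
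\[
\frac{v^2}{v+w}=\frac v2+\frac{v-w}4+\frac{(v-w)^2}{4(v+w)},
\]
and symmetrically for agent 2. If the phase lasts to the end of the instance, summing this identity gives fair-share, and we are done.

Otherwise the phase ends at a position $(a,b)\ne(0,0)$, where by symmetry we may assume $0\le z=b-a\le\delta$. By Cauchy--Schwarz, $\sum(v-w)^2/(v+w)\ge\delta^2/2$. So at this point
\[
u_1\ge\frac{1-a}2+\frac z4+\frac{\delta^2}8,\qquad u_2\ge\frac{1-b}2-\frac z4+\frac{\delta^2}8 .
\]
If $a=0$, give everything that remains to agent 2, which is fair and loses no more welfare. Otherwise give agent 2 a fraction $\lambda=z/(a+b)$ of every remaining item. Divide the rest using Lemma~\ref{lem:discrete} with $N=\lceil200/\delta^2\rceil$, run on the normalized items $(v/a,w/b)$.

In this second phase agent 1 receives at least $a/2-\lambda a/2-\delta^2/8$, and agent 2 receives at least $b/2+\lambda b/2-\delta^2/8$. Since $\lambda a\le z/2\le\lambda b$, the outcome is fair-share.

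Let $OPT'\le2$ be the optimal welfare of the normalized remaining items. The actual remaining items have optimal welfare at most $b\cdot OPT'$. As $(1-\lambda)a\ge b-2\delta$, the second phase yields welfare at least
\[
(1-\lambda)a\,(\alpha^*OPT'-\delta^2/8)\ \ge\ \alpha^*b\cdot OPT'-5\delta .
\]
The total welfare is therefore at least $\alpha^*OPT-6\delta\ge(\alpha^*-\varepsilon)OPT$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} R.~J. Aumann and S.~Hart. Bi-convexity and bi-martingales. \emph{Israel Journal of Mathematics}, 54(2):159--180, 1986.

\bibitem{BGGJ} S.~Banerjee, V.~Gkatzelis, A.~Gorokh, and B.~Jin. Online Nash social welfare maximization with predictions. In \emph{SODA}, 2022.

\bibitem{BKM} S.~Barman, A.~Khan, and A.~Maiti. Universal and tight online algorithms for generalized-mean welfare. In \emph{AAAI}, 2022.

\bibitem{BKPPZ} G.~Benad\`e, A.~M. Kazachkov, A.~D. Procaccia, A.~Psomas, and D.~Zeng. Fair and efficient online allocations. \emph{Operations Research}, 2024.

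\bibitem{Bla} D.~Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific Journal of Mathematics}, 6(1):1--8, 1956.

\bibitem{BMS} A.~Bogomolnaia, H.~Moulin, and F.~Sandomirskiy. On the fair division of a random object. arXiv:1903.10361, 2019.

\bibitem{CKKK} I.~Caragiannis, C.~Kaklamanis, P.~Kanellopoulos, and M.~Kyropoulou. The efficiency of fair division. \emph{Theory of Computing Systems}, 50(4):589--610, 2012.

\bibitem{CT} T.~Chen and Z.~Tan. Competitive analysis for online fair division under multiple fairness notions. arXiv:2606.15404, 2026.

\bibitem{GPT} V.~Gkatzelis, A.~Psomas, and X.~Tan. Fair and efficient online allocations with normalized valuations. In \emph{AAAI}, 2021. arXiv:2009.12405.

\bibitem{HLSW} Z.~Huang, C.~S. Lee, X.~Shu, and Z.~Wang. The long arm of Nashian allocation in online $p$-mean welfare maximization. In \emph{ICALP}, 2025.

\bibitem{NPT} T.~Y. Neoh, J.~Peters, and N.~Teh. Online fair division with additional information. arXiv:2505.24503, 2025.

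\end{thebibliography}

\appendix

\section{Proofs missing from Section~\ref{sec:prelim}}\label{app:const}

\begin{proof}[Proof of Lemma~\ref{lem:const}]
We have
\begin{align*}
\Psi&=2d(1-d)+4d^2\ln d-(2d-1)\ln(2d-1)-(1-d)^2\ln\gamma,\\
\partial_d\Psi&=8d\ln d-2\ln(2d-1)+2(1-d)\ln\gamma,\\
\partial_d^2\Psi&=8+8\ln d-\frac4{2d-1}-2\ln\gamma .
\end{align*}
The function $F(\gamma)=\max_d\Psi(d,\gamma)-(1+\gamma)/2$ is continuous and strictly decreasing, so it has at most one zero. Let $\gamma_1=0.07225$ and $\gamma_2=0.07226$. For $\gamma\in[\gamma_1,\gamma_2]$ and $d\in(1/2,5/8]$ we have $\partial_d^2\Psi<-6$. At $d_0=0.5393$, direct evaluation gives
\[
\Psi(d_0,\gamma_1)>0.53615,\qquad\Psi(d_0,\gamma_2)<0.536125,\qquad|\partial_d\Psi(d_0,\gamma_2)|<0.002 .
\]
Hence $F(\gamma_1)>0.53615-0.536125>0$. By the bound on the second derivative,
\[
F(\gamma_2)<0.536125+0.002^2/12-0.53613<0 .
\]
So $\gamma_1<\gamma^*<\gamma_2$, which gives the stated bounds on $\alpha^*$.

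For $\gamma\in[\gamma_1,\gamma_2]$, the derivative $\partial_d\Psi$ exceeds $0.4$ at $d=0.53$ and is below $-1.5$ at $d=5/8$. So the maximizer $d$ for $\gamma^*$ is a stationary point in $(0.53,5/8)$. In particular $d^4>0.078>\gamma^*$, and so $L>0$. The equation $\partial_d\Psi=0$ reads $(\gamma^*)^{1-d}d^{4d}=2d-1$, which is the first equation in~\eqref{eq:system}. It follows that the two logarithms in~\eqref{eq:Psi} equal $(1-d)L$ and $dL$. Thus $\Psi(d,\gamma^*)=d(1-d)(2+L)$, which gives the second equation.
\end{proof}

\section{Proofs missing from Section~\ref{sec:efficient}}\label{app:efficient}

\begin{proof}[Proof of Lemma~\ref{lem:discrete}]
The \emph{mass} of an item is the sum of its two values. A \emph{block} of type $j\in\{0,\dots,N\}$ is the item $(j,N-j)/N^3$, which has mass $1/N^2$. By bisection in~\eqref{eq:const}, compute a rational $\tilde\alpha\in[\alpha^*-1/N,\alpha^*]$.

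\paragraph{A finite game.}
An adversary presents blocks one at a time, keeping each agent's total value at most $M=1+3/N$. A player divides each block in multiples of $1/N$. The player wins if, whenever both totals are at least $1-3/N$, the blocks presented so far satisfy
\[
u_1,u_2\ge1/2-7/N,\qquad u_1+u_2\ge\tilde\alpha\cdot OPT-14/N .
\]
The player can win by running the algorithm of Theorem~\ref{thm:main} on the blocks scaled by $1/M$ and rounding its decisions. Indeed, when both totals are at least $1-3/N$, one more item worth at most $6/N$ to each agent brings them to $M$, and then Theorem~\ref{thm:main} applies. Removing that item and rounding costs each agent at most $6/N+M/(2N)\le7/N$.

A state of this game consists of the two totals, the two utilities and the optimal welfare so far. All five are multiples of $N^{-4}$ in $[0,4]$, and every move increases the sum of the totals. So backward induction finds a winning strategy in $\mathrm{poly}(N)$ time.

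\paragraph{The online algorithm.}
Keep at most one partly used block of each type. Given an item $(v,w)\ne(0,0)$, let $j$ be an integer nearest to $Nv/(v+w)$. Take mass $v+w$ from blocks of type $j$, opening new ones as needed. Each new block is presented to the winning strategy, which fixes its division. Divide the item according to the mass-weighted average of the divisions of the block pieces that it uses. A round opens $O(N^2)$ blocks.

The instance has total mass $2$, so rounding to types changes each agent's values by at most $1/N$ in total, and changes the optimal welfare by at most $1/N$. The unused mass is always at most $(N+1)/N^2\le2/N$. Hence the blocks form a legal play, and both final totals are at least $1-1/N$. Each agent's actual utility is at least her utility in the game minus $3/N$. Therefore $u_1,u_2\ge1/2-10/N$ and, since $OPT\le2$,
\[
u_1+u_2\ge\tilde\alpha\,(OPT-1/N)-20/N\ge\alpha^*OPT-23/N. \qedhere
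\]
\end{proof}

\end{document}
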